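\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\def\N{\ensuremath{\mathbb N}}
\def\R{\ensuremath{\mathbb R}}
\def\Z{\ensuremath{\mathbb Z}}
\def\T{\ensuremath{\mathbb T}}
\newcommand{\oo}{\infty}
\newcommand{\dens}{\overline{d}}
\newcommand{\capp}{{\cal P}}
\newcommand{\sm}{\setminus}

\title{Divergent Polynomial Averages\\ Along Increasing Rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that a one-parameter polynomial ergodic theorem can require a
positive power of the logarithm beyond integrability. For every aperiodic
pair $T,S$ of commuting measure preserving transformations and every
$\theta<1/3$ there is an $f\in L(\log L)^{\theta}$ whose means
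$$
\frac1{MN}\sum_{m=1}^{M}\sum_{n=1}^{N}f(T^{n}S^{mn}x),
\qquad M=\lceil\log N\rceil,
$$
are unbounded almost everywhere. For $\theta>2$ these means always converge
almost everywhere. A positive power of the logarithm is also needed when
$M=\lceil\exp((\log N)^{a})\rceil$, for each $0<a<1$.
\end{abstract}

\section{Introduction}

Bourgain \cite{B1}, \cite{B2} answered questions of Bellow and Furstenberg
by proving that ergodic averages along a polynomial converge almost
everywhere for $f\in L^{p}$, $p>1$. Buczolich and Mauldin \cite{BM} showed
that for the squares this is false in $L^{1}$, and LaVictoire \cite{LaV}
did the same for higher powers and for the primes. It is then natural to ask
how far above $L^{1}$ a polynomial ergodic theorem can fail.

In continuous time the known failures are very slight. The Hilbert transform
along the parabola \cite{HSZ} and the lacunary spherical maximal function
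\cite{LL} are not of weak type $(1,1)$, but by the work of Seeger, Tao and
Wright \cite{STW1}, \cite{STW2} both satisfy a weak $L\log\log L$
inequality. We show that discrete polynomial averages can behave
exponentially worse than this.

By a {\it system} we mean a standard probability space $(X,\Sigma,\mu)$
with two commuting invertible measure preserving transformations $T$ and $S$.
It is {\it aperiodic} if $T^{u}S^{v}x\ne x$ almost everywhere whenever
$(u,v)\neq(0,0)$. We study the averages
\begin{equation}\label{avg}
A_{M,N}f(x)=\frac1{MN}\sum_{m=1}^{M}\sum_{n=1}^{N}f(T^{n}S^{mn}x).
\end{equation}
For bounded $f$ they converge almost everywhere as $\min(M,N)\to\oo$. This is
a case of the solution of the multi-parameter Bellow--Furstenberg problem in
\cite[Theorem 1.7]{HKL}, which extends \cite{BMSW}.

We let the rectangles increase with a single parameter. This removes the
classical obstruction coming from the strong maximal function. Indeed, if the
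exponents in \eqref{avg} were linear in $(m,n)$, then Tempelman's theorem
\cite{Te} would give convergence for all $f\in L^{1}$.

\begin{definition}
Let $M:\N\to\N$ be nondecreasing and unbounded, and let
$\varphi:[0,\oo)\to[1,\oo)$ be nondecreasing. Denote by $L\varphi(L)$ the
class of those $f$ for which $\int|f|\varphi(|f|)\,d\mu<\oo$. We call $M$
{\it $L\varphi(L)$-universally bad} if every aperiodic system carries a
nonnegative $f\in L\varphi(L)$ with
$$\limsup_{N\to\oo}A_{M(N),N}f(x)=\oo\quad\text{for almost every }x.$$
We describe the growth of $M$ by the numbers
$N_{k}=\min\{N:M(N)\geq 2^{k}\}$.
\end{definition}

Our main result is the following.

\begin{theorem}\label{mainth}
Suppose that $0<\beta\leq2$ and
\begin{equation}\label{growth}
\liminf_{k\to\oo}k^{-\beta}\log(N_{k+1}/N_{k})>0.
\end{equation}
If $\varphi(t)=o\big((\log t)^{\beta/(2\beta+2)}\big)$ as $t\to\oo$, then
$M$ is $L\varphi(L)$-universally bad.

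In particular, $M(N)=\lceil\log N\rceil$ is
$L(\log L)^{\theta}$-universally bad for $0\le\theta<1/3$. For $0<a<1$ the
same holds for $M(N)=\lceil\exp((\log N)^{a})\rceil$ and
$0\le\theta<\min\{1/3,(1-a)/2\}$.
\end{theorem}

In the first example (where we put $M(1)=1$) one takes $\beta=2$, and in the
second $\beta=\min\{2,1/a-1\}$. The next theorem shows that powers of the
logarithm are the right scale.

\begin{theorem}\label{convth}
Let $M(N)=\lceil\log N\rceil$ and $\theta>2$. In every system the averages
$A_{M(N),N}f$ converge almost everywhere for all $f\in L(\log L)^{\theta}$.
\end{theorem}

Thus these averages have a critical exponent, and it lies in $[1/3,2]$. To
our knowledge this is the first polynomial ergodic theorem along an
increasing family of boxes for which a power of the logarithm is shown to be
necessary. The effect is purely discrete, since the corresponding integral
averages are of weak type $(1,1)$; see Remark \ref{contrem}. We do not find
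the exact exponent. Our construction needs $\log N/\log M\to\oo$, so it does
not decide the case $M=N$, and the optimal class for the squares remains open.

The mechanism is different from the one in \cite{BM}, and quadratic residues
play no part in it. We build a set whose projections along lines of slope $m$
become much more concentrated as $m$ grows. Compression of projections is
also the source of the counterexamples in \cite{HSZ} and \cite{LL}. The idea
of multiplying small compressions modulo many primes is used by Green and
Ruzsa \cite{GR} for the arithmetic Kakeya problem. What is new here is that
each prime responds to the {\it size} of $m$, and that the resulting
fluctuations are absorbed by varying $N$. The proof of Theorem \ref{convth}
follows the circle method scheme of \cite{B1}.

In Section \ref{lines} we construct the compressing set modulo $q$. The
property we need is in Lemma \ref{linelemma}. In Section \ref{halves} we
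introduce the periodic sets which absorb the fluctuations. Section
\ref{maxsec} contains the maximal inequality behind Theorem \ref{convth}. In
Section \ref{secmain} we assemble a periodic counterexample in $\Z^{2}$ and
prove both theorems. A reader interested only in divergence can skip Section
\ref{maxsec}, and may wish to begin with Remark \ref{heur}.

We use the following notation. We write $\Z_{q}=\Z/q\Z$, and $\chi_{E}$ for
the indicator function of $E$. The density of a periodic subset $E$ of $\Z$
or $\Z^{2}$ is $\dens(E)$. For functions on $\Z^{2}$ we take $T$ and $S$ to be
the coordinate shifts, so that the terms of \eqref{avg} are $f(x+n,y+mn)$.

\section{Number Theory/Lines modulo $q$}\label{lines}

Let $\kappa$ be a large integer and let $K$ be an integer with
$2\leq K\leq\kappa$. For $j=1,...,K$ put
$$L_{j}=2^{\kappa+4j},\qquad I_{j}=\{m\in\Z:L_{j}<m\leq 2L_{j}\},$$
$$J_{j}=\{\ell\in\Z:16Kj-4K\leq \ell+4j\leq16Kj+9K\}.$$
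The $J_{j}$ are intervals of positive integers. They are disjoint and occur
in increasing order, because $\min J_{j+1}-\max J_{j}=3K-4>0$.

Since $L_{K}\geq2^{\kappa}$ and $\kappa$ is large, the prime number theorem
provides $32K^{2}+1$ distinct primes in $(4L_{K},8L_{K}]$. Call one of them
$p_{0}$, and divide the others into groups $\capp_{1},...,\capp_{K}$ of $32K$
primes each. Let $q$ be the product of the primes in these groups and set
$Q=p_{0}q$. Then
\begin{equation}\label{Qsize}
\kappa\le \log_{2}Q\leq(32K^{2}+1)(\kappa+4K+3)\leq231K^{2}\kappa .
\end{equation}

\begin{definition}
Given $\psi:\Z_{q}\to\Z_{q}$, $m\in\Z$ and $b\in\Z_{q}$, set
$$r_{m}(b)=\#\{u\in\Z_{q}:\psi(b+mu)=u\}.$$
This is the number of points in which the line $y=b+mx$ meets the graph
$x=\psi(y)$. For $m\in I_{j}$ and $\ell\in J_{j}$ set
$$B_{m,\ell}=\{b\in\Z_{q}:r_{m}(b)=2^{\ell+4j}\}.$$
\end{definition}

\begin{remark}\label{heur}
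Here is the idea of the construction. Modulo a prime in $\capp_{i}$ the graph
will consist of two columns, which carry complementary random unions of
intervals of length $L_{i}$. A line of slope much smaller than $L_{i}$ nearly
always meets exactly one of them. A line of larger slope through a point of
one column meets the other with probability $1/2$. Hence a line of slope
$m\in I_{j}$ through a typical point of the full graph contains
$2^{16Kj+O(K)}$ of its points.

An ordinary average over a sparse set becomes smaller as $N$ increases, while
these multiplicities become larger as $M$ increases. We shall balance the two
effects by giving each multiplicity its own value of $N$. The ranges of
multiplicities belonging to different $j$ are disjoint, so this can be done
along increasing rectangles. Each of the $K$ ranges of slopes then makes a
full contribution to one and the same level set.
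\end{remark}

\begin{lemma}\label{linelemma}
There exists $\psi:\Z_{q}\to\Z_{q}$ such that
\begin{equation}\label{linesum}
\sum_{j=1}^{K}\sum_{m\in I_{j}}\sum_{\ell\in J_{j}}
2^{\ell-\kappa}\,\frac{\#B_{m,\ell}}{q}\geq\frac K2 .
\end{equation}
\end{lemma}

\begin{proof}
For $p\in\capp_{i}$ identify $\Z_{p}$ with $\{0,...,p-1\}$ and cut it into
blocks according to the value of $\lfloor y/L_{i}\rfloor$. Let
$\psi_{p}:\Z_{p}\to\{0,1\}$ be constant on each block, the values on all
blocks for all primes being independent fair coin tosses. Define $\psi$ by
$\psi(y)\equiv\psi_{p}(y)$ modulo $p$ for each $p|q$. By the Chinese remainder
theorem
$$r_{m}(b)=\prod_{p|q}r_{m,p}(b),\qquad
r_{m,p}(b)=\chi_{\{\psi_{p}=0\}}(b)+\chi_{\{\psi_{p}=1\}}(b+m).$$

Fix $j$ and $m\in I_{j}$. For $p\in\capp_{i}$ let $t_{p}$ be the proportion
of $b\in\Z_{p}$ for which $b$ and $b+m$ lie in different blocks. If
$i\leq j$, then $t_{p}=1$, since the representatives of $b$ and $b+m$ differ
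by $m$ or by $p-m$, and both numbers exceed $L_{i}$. Suppose $i>j$. There are
at most $2p/L_{i}$ blocks, and $b$, $b+m$ lie in the same block unless one of
$b+1,...,b+m$ is the first point of a block. Therefore
\begin{equation}\label{tp}
t_{p}=1\ \text{ if } i\leq j,\qquad
t_{p}\leq\frac{2m}{L_{i}}\leq4\cdot16^{j-i}\ \text{ if }i>j.
\end{equation}

Now choose $b\in\Z_{q}$ uniformly and independently of $\psi$. The random
variables $r_{m,p}(b)$, $p|q$, are independent, and they take the values
$0,1,2$ with probabilities $t_{p}/4$, $1-t_{p}/2$, $t_{p}/4$. Hence for each
integer $h\geq0$
\begin{equation}\label{bias}
2^{h}P\big(r_{m}(b)=2^{h}\big)
=\sum_{\#V=h}\ \prod_{p\in V}\frac{t_{p}}2
\prod_{p\notin V}\Big(1-\frac{t_{p}}2\Big)=P(Y=h).
\end{equation}
Here $V$ runs over sets of prime factors of $q$, and $Y$ is a sum of
$32K^{2}$ independent Bernoulli variables with means $t_{p}/2$. By \eqref{tp}
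$$16Kj\leq E(Y)\leq16Kj+\frac{64K}{15}\le 16Kj+5K,$$
and the variance of $Y$ is at most $8K^{2}$. By Chebyshev's inequality
$|Y-E(Y)|\leq4K$ with probability at least $1/2$, and in that case
$Y-4j\in J_{j}$. So \eqref{bias} gives
$$\sum_{\ell\in J_{j}}2^{\ell+4j}\,\frac{E(\#B_{m,\ell})}{q}\geq\frac12 .$$
Average this over the $2^{\kappa+4j}$ elements $m$ of $I_{j}$ and sum over
$j$. We find that the expectation of the left hand side of \eqref{linesum} is
at least $K/2$. Hence \eqref{linesum} holds for some $\psi$.
\end{proof}

\section{Periodic halvings}\label{halves}

The sets in this section are the standard example in which the
Hardy--Littlewood maximal function has a $1/t$ distribution. Variables with
such a distribution are also the building blocks of \cite{BM}.

Let $1\leq h_{1}<...<h_{R}$ be integers and put $\tau_{\ell}=2^{h_{\ell}}Q$.
For $\ell=1,...,R$ let $U_{\ell}$ be the set of those $x\in\Z$ whose least
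nonnegative residue modulo $\tau_{\ell}$ is at least $\tau_{\ell}/2$. Set
$$\Gamma=\bigcap_{\ell=1}^{R}U_{\ell},\qquad
D_{\ell}=\Big(\bigcap_{i=\ell+1}^{R}U_{i}\Big)\sm U_{\ell},$$
where the empty intersection is $\Z$.

\begin{lemma}\label{halflemma}
The sets $\Gamma,D_{1},...,D_{R}$ are disjoint, and each is a union of
intervals $[cQ,(c+1)Q)\cap\Z$, $c\in\Z$. We have $\dens(\Gamma)=2^{-R}$ and
$\dens(D_{\ell})=2^{\ell-1-R}$. If $x\in D_{\ell}$, then every residue class
modulo $Q$ contains at least $2^{-\ell}\tau_{\ell}/Q$ elements of
$\Gamma\cap[x+1,x+\tau_{\ell}]$.
\end{lemma}

\begin{proof}
Disjointness is clear. The other claims in the first two sentences hold
because $Q$ divides $\tau_{1}/2$ and $\tau_{\ell}$ divides $\tau_{\ell+1}/2$.

Let $x\in D_{\ell}$, and let $[c\tau_{\ell},(c+1)\tau_{\ell})$, $c\in\Z$, be
the interval containing $x$. All of its integer points belong to $U_{i}$ for
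$i>\ell$, and $x$ is in its lower half. So the integer points of its upper
half lie in $[x+1,x+\tau_{\ell}]$ and in $U_{i}$ for all $i\geq\ell$.
Intersecting successively with $U_{\ell-1},...,U_{1}$ halves their number
$\ell-1$ times. We are left with $2^{-\ell}\tau_{\ell}$ points of $\Gamma$,
which form a disjoint union of intervals of length $Q$.
\end{proof}

\section{A maximal inequality}\label{maxsec}

In this section we work on $\Z^{2}$ and write $N=2^{k}$ and
$A_{k}=A_{k,2^{k}}$. All implied constants are absolute. We put
$e(t)=\exp(2\pi\sqrt{-1}\,t)$. The distance from $t$ to $\Z$ is $\|t\|$, and
$|\zeta|=\max(\|\zeta_{1}\|,\|\zeta_{2}\|)$ for
$\zeta\in\T^{2}=\R^{2}/\Z^{2}$. A probability measure $\sigma$ on $\Z^{2}$
acts by $\sigma f(z)=\sum_{w}\sigma(w)f(z+w)$, and its multiplier is
$\widehat\sigma(\zeta)=\sum_{w}\sigma(w)e(\zeta\cdot w)$. The multiplier of
$A_{k}$ is
$$\widehat A_{k}(\zeta)=\frac1k\sum_{m=1}^{k}\Delta_{N}(\zeta_{1}+m\zeta_{2}),
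\qquad \Delta_{N}(t)=\frac1N\sum_{n=1}^{N}e(nt).$$

For a rational point $\alpha\in\T^{2}$ let $\gamma(\alpha)$ be the density of
the set of integers $m$ with $\alpha_{1}+m\alpha_{2}=0$ in $\R/\Z$. If
$\alpha$ has order $d$, then this set is empty or is one residue class modulo
$d$. In particular $\gamma(\alpha)\leq1/d$.

Put $W_{s}=(2^{s})!$ and $\Theta_{s}=\{\alpha\in\T^{2}:W_{s}\alpha=0\}$, and
let $s(k)$ be the largest integer with $2^{s(k)}\leq k^{4/5}$. For large $k$
we have $W_{s(k)}\leq N^{1/10}$. For $\omega\in[-1/2,1/2)^{2}$ set
$$\Psi_{k}(\omega)=\int_{0}^{1}\!\!\int_{0}^{1}
e\big(Nt(\omega_{1}+kv\omega_{2})\big)\,dv\,dt\quad
\text{if }|\omega|<N^{-1/2},$$
and $\Psi_{k}(\omega)=0$ otherwise. We regard $\Psi_k$ as a function on
$\T^2$. Finally, let $(t,v)$ be uniform on $[0,1]^{2}$, round both coordinates
of $(Nt,kNtv)$ down to multiples of $W_{s}$, and call the resulting
distribution $\sigma_{k,s}$.

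\begin{lemma}\label{sigmalemma}
The operators $f\mapsto\sup_{k}|\sigma_{k,s}f|$ are of weak type $(1,1)$ and
bounded on $\ell^{2}$, uniformly in $s$.
\end{lemma}

\begin{proof}
The point $(t,tv)$ has density $1/x$ on the triangle $0<y<x<1$. The part of
this measure with $2^{-l-1}<x\leq2^{-l}$ is at most $2^{1-l}$ times the
uniform distribution on $[0,2^{-l}]^{2}$. Hence
$\sigma_{k,s}\leq\sum_{l\geq0}2^{3-l}u_{k,l}$, where $u_{k,l}$ is the uniform
distribution on
$$W_{s}\Z^{2}\cap\big([0,2^{-l}N)\times[0,2^{-l}kN)\big).$$
For fixed $l$ these rectangles increase with $k$. The Vitali covering
argument, applied on each coset of $W_{s}\Z^{2}$, shows that
$\sup_{k}u_{k,l}|f|$ is of weak type $(1,1)$ with an absolute constant.
Summing with the geometric weights gives the weak type inequality, and
interpolation with $\ell^{\oo}$ gives the $\ell^{2}$ bound.
\end{proof}

\begin{remark}\label{contrem}
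Without the rounding, this proof shows that the integral averages
$\frac1{MN}\int_{0}^{M}\!\int_{0}^{N}f(x+t,y+vt)\,dt\,dv$ on $\R^{2}$ satisfy
a weak $(1,1)$ maximal inequality along every increasing sequence of
rectangles.
\end{remark}

\begin{lemma}\label{arclemma}
For large $k$ and $s\leq s(k)$ we have, uniformly in $\zeta\in\T^{2}$,
\begin{align}
\label{sigmahat}
\widehat\sigma_{k,s}(\zeta)&=\sum_{\alpha\in\Theta_{s}}\Psi_{k}(\zeta-\alpha)
+O(N^{-1/3}),\\
\label{Ahat}
\widehat A_{k}(\zeta)&=\sum_{\alpha\in\Theta_{s(k)}}
\gamma(\alpha)\Psi_{k}(\zeta-\alpha)+O(k^{-4/5}).
\end{align}
\end{lemma}

\begin{proof}
Each sum has at most one nonzero term. To prove \eqref{sigmahat} put
$W=W_{s}$. Both $\widehat\sigma_{k,s}$ and the sum are invariant under
translation by $\Theta_{s}$, so we may suppose $|\zeta|\leq1/(2W)$. If
$|\zeta|<N^{-1/2}$, then the rounding changes the phase by $O(WN^{-1/2})$,
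which is acceptable.

Suppose instead that $\|\zeta_{i}\|\geq N^{-1/2}$ for $i=1$ or $2$.
Translating the density $1/x$ on the triangle by $\delta\le 1/2$ in a
coordinate direction changes it by $O(\delta\log(1/\delta))$ in $L^{1}$. Hence
translating $\sigma_{k,s}$ by $W$ in direction $i$ changes it by $O(Wk/N)$ in
$\ell^{1}$. Since $|e(W\zeta_{i})-1|\geq4WN^{-1/2}$, we get
$\widehat\sigma_{k,s}(\zeta)=O(kN^{-1/2})$. This proves \eqref{sigmahat}.

For \eqref{Ahat} put $W=W_{s(k)}$. Suppose first that $\zeta=\alpha+\omega$
with $\alpha\in\Theta_{s(k)}$ and $|\omega|<N^{-1/2}$. If
$\alpha_{1}+m\alpha_{2}\neq0$, then $\|\zeta_{1}+m\zeta_{2}\|\geq1/(2W)$, and
$\Delta_{N}(\zeta_{1}+m\zeta_{2})=O(W/N)$. For the other $m\leq k$ we have
$$\Delta_{N}(\zeta_{1}+m\zeta_{2})=g\big(N(\omega_{1}+m\omega_{2})\big)
+O(kN^{-1/2}),\qquad g(u)=\int_{0}^{1}e(ut)\,dt.$$
Both $g(u)$ and $g'(u)$ are $O(1/(1+|u|))$. Thus $g\chi_{[-k,k]}$ differs from
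$g$ by $O(1/k)$ and has total variation $O(\log k)$. Comparing the sum over a
residue class with the corresponding integral, we obtain
$\widehat A_{k}(\zeta)=\gamma(\alpha)\Psi_{k}(\omega)+O(k^{-1}\log k)$.

Now suppose that $|\zeta-\alpha|\geq N^{-1/2}$ for all
$\alpha\in\Theta_{s(k)}$. Call $m\leq k$ resonant if
$\|\zeta_{1}+m\zeta_{2}\|\leq k/N$. The other $m$ contribute $O(1/k)$ to
$\widehat A_{k}(\zeta)$. Assume that $m$ and $m+d$ are both resonant, with
$1\leq d\leq2^{s(k)}$. Then $\zeta_{2}$ is within $2k/N$ of some
$\alpha_{2}$ with $d\alpha_{2}=0$, and $\zeta$ is within $3k^{2}/N$ of
$(-m\alpha_{2},\alpha_{2})\in\Theta_{s(k)}$. This is impossible for large $k$.
So there are only $O(k^{1/5})$ resonant $m$, and \eqref{Ahat} follows.
\end{proof}

We need the following consequence of a lemma of Stein and Weiss \cite{SW}. If
$g_{1},...,g_{n}\geq0$ and $\#\{g_{m}>t\}\leq c_{m}/t$ for all $t>0$, then
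\begin{equation}\label{sw}
\#\Big\{\sum_{m=1}^{n}g_{m}>t\Big\}\leq\frac{C\log(2n)}t\sum_{m=1}^{n}c_{m}.
\end{equation}

\begin{lemma}\label{maxlemma}
Let $H=2^{s_{0}}$, where $s_0$ is a large integer. If $f$ is finitely
supported, $0\leq f\leq H$ and $t\geq1/H$, then
$$\#\{\sup_{k}A_{k}f>t\}\leq\frac{C(\log H)^{2}}{t}\|f\|_{1}.$$
\end{lemma}

\begin{proof}
For $k\leq H^{4}$ we have $A_{k}f\leq\sum_{m\leq H^{4}}f_{m}^{*}/m$, where
$f_{m}^{*}$ is the one-dimensional Hardy--Littlewood maximal function of $f$
in the direction $(1,m)$. By \eqref{sw} these $k$ satisfy the required
estimate.

Let $k>H^{4}$, so that $s(k)\geq s_{0}$. Let $\nu$ be the distribution of
$(u,\,uv\bmod W_{s_{0}})$, where $u$ and $v$ are independent and uniform on
$\{0,...,W_{s_{0}}-1\}$. For $\alpha\in\Theta_{s_{0}}$ we have
$\widehat\nu(\alpha+\omega)=\gamma(\alpha)+O(W_{s_{0}}|\omega|)$.

For $s>s_{0}$ and $\zeta\in\T^{2}$ let $\alpha$ be a point of $\Theta_{s}$
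nearest to $\zeta$. Put $\rho_{s}(\zeta)=\gamma(\alpha)$ if
$\alpha\notin\Theta_{s-1}$, and $\rho_{s}(\zeta)=0$ otherwise. Points outside
$\Theta_{s-1}$ have order greater than $2^{s-1}$, so
$0\le\rho_{s}\leq2^{1-s}$. By Lemma \ref{arclemma}
$$\widehat A_{k}=\widehat\nu\,\widehat\sigma_{k,s_{0}}
+\sum_{s_{0}<s\leq s(k)}\rho_{s}\,\widehat\sigma_{k,s}+O(k^{-4/5}).$$
Neither $\nu$ nor $\rho_{s}$ depends on $k$. Lemma \ref{sigmalemma} and
Plancherel's theorem therefore give
$\sup_{k>H^{4}}A_{k}f\leq\sup_{k}\sigma_{k,s_{0}}(\nu f)+g$, where
$$\|g\|_{2}\leq C\Big(\sum_{s>s_{0}}2^{-s}
+\Big(\sum_{k>H^{4}}k^{-8/5}\Big)^{1/2}\Big)\|f\|_{2}
\leq\frac{C'}{H}\|f\|_{2}.$$
The first term is of weak type $(1,1)$ by Lemma \ref{sigmalemma}. Since
$\|f\|_{2}^{2}\leq H\|f\|_{1}$ and $Ht\geq1$, Chebyshev's inequality gives
$\#\{g>t/2\}=O(\|f\|_{1}/t)$.
\end{proof}

\section{Proof of the Main Results}\label{secmain}

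Lemmas \ref{linelemma} and \ref{halflemma} combine to give a periodic
counterexample, from which we shall deduce Theorem \ref{mainth}.

\begin{theorem}\label{perth}
Assume \eqref{growth}, with $0<\beta\le2$. There is a $c>0$ with the following
property. For every large $\kappa$ there exist $0<\lambda\leq2^{-\kappa}$,
$\tau\in\N$, and nonempty sets $F,G\subset\Z^{2}$, periodic by $\tau$ in both
coordinates, such that
\begin{equation}\label{level}
\max_{2^{\kappa}\leq N\leq\tau}A_{M(N),N}\chi_{F}>\lambda\quad\text{on }G,
\end{equation}
\begin{equation}\label{gain}
\lambda\,\dens(G)\geq c\,\big(\log(1/\lambda)\big)^{\beta/(2\beta+2)}\,\dens(F).
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{growth} there is a $c_{1}>0$ such that
$\log_{2}(N_{k+1}/N_{k})\geq c_{1}k^{\beta}$ and
$\log_{2}N_{k}\geq c_{1}k^{1+\beta}$ for large $k$. Fix
$0<\epsilon\leq1$ with $232\epsilon^{2}\leq c_{1}$ and put
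$K=\lfloor\epsilon\kappa^{\beta/2}\rfloor$. For large $\kappa$ we have
$2\leq K\leq\kappa$. Take the objects of Section \ref{lines}, with $\psi$
given by Lemma \ref{linelemma}. By \eqref{Qsize}, for large $\kappa$
\begin{equation}\label{room}
N_{k}\geq2Q\quad\text{and}\quad N_{k+1}\geq2^{25K}N_{k}
\qquad\text{for all }k\geq\kappa.
\end{equation}

{\it Choice of the lengths.} Put $R_{0}=0$, $R_{j}=\max J_{j}$ and $R=R_{K}$.
Then $R_{j}-R_{j-1}\leq25K$. By \eqref{room} the interval
$[N_{\kappa+4j+1},N_{\kappa+4j+2})$ contains at least $25K$ numbers of the
form $2^{h}Q$ with $h\geq1$. So we can choose $\tau_{1}<...<\tau_{R}$ as in
Section \ref{halves} in such a way that $\tau_{\ell}$ lies in this interval
whenever $R_{j-1}<\ell\leq R_{j}$. In particular
\begin{equation}\label{Mwindow}
2L_{j}\leq M(\tau_{\ell})<4L_{j}\quad\text{for }\ell\in J_{j}.
\end{equation}
Put $\tau=\tau_{R}$ and $\lambda=2^{-\kappa-2}/Q$.

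{\it The sets.} Let
$$F=\{(x,y):x\in\Gamma,\ \ x\equiv\psi(y)\ (\mathrm{mod}\ q),\ \
x\equiv y\equiv0\ (\mathrm{mod}\ p_{0})\}.$$
For $1\le j\le K$, $m\in I_{j}$ and $\ell\in J_{j}$ let $G_{m,\ell}$ consist
of those $(x,y)$ for which
$$x\in D_{\ell},\qquad p_{0}\nmid x,\qquad p_{0}\,|\,y-mx,\qquad
(y-mx)\bmod q\in B_{m,\ell}.$$
Let $G$ be the union of the sets $G_{m,\ell}$. They are pairwise disjoint.
Indeed, $x$ determines $\ell$, and $(x,y)$ determines $m$ modulo $p_{0}$,
while $0<m<p_{0}$.

{\it The averages.} Let $(x,y)\in G_{m,\ell}$ with $m\in I_j$, and put
$b=y-mx$. Writing $u=x+n$ we have $(x+n,y+mn)=(u,b+mu)$. Since $p_{0}|b$, this
point is in $F$ exactly when
$$u\in\Gamma,\qquad p_{0}|u,\qquad\psi(b+mu)\equiv u\ (\mathrm{mod}\ q).$$
The last two conditions define $r_{m}(b)=2^{\ell+4j}$ residue classes modulo
$Q$. By Lemma \ref{halflemma} there are at least $2^{4j}\tau_{\ell}/Q$ values
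$1\le n\leq\tau_{\ell}$ with $(x+n,y+mn)\in F$. By \eqref{Mwindow} we have
$m\leq M(\tau_{\ell})$. Keeping only this $m$ in \eqref{avg} we obtain
$$A_{M(\tau_{\ell}),\tau_{\ell}}\chi_{F}(x,y)\geq
\frac{2^{4j}}{M(\tau_{\ell})Q}>\frac{2^{4j}}{4L_{j}Q}=\lambda .$$
Since $2^\kappa\le Q\le\tau_\ell\le\tau$, this proves \eqref{level}.

{\it The densities.} By Lemma \ref{halflemma}, membership of $x$ in $\Gamma$
or $D_{\ell}$ is independent of the residues of $x$ and $y$ modulo $Q$. Hence
$$\dens(F)=\frac{2^{-R}}{p_{0}Q},\qquad
\dens(G_{m,\ell})=2^{\ell-1-R}\Big(1-\frac1{p_{0}}\Big)\frac1{p_{0}}\cdot
\frac{\#B_{m,\ell}}q .$$
From \eqref{linesum} and disjointness we get
$\dens(G)\geq K2^{\kappa-R-3}/p_{0}$, that is,
$$\lambda\,\dens(G)\geq\frac K{32}\,\dens(F).$$
Finally, $\log_{2}(1/\lambda)\leq233\kappa^{1+\beta}$ by \eqref{Qsize}, and
$K\geq\epsilon\kappa^{\beta/2}/2$. This gives \eqref{gain}.
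\end{proof}

The passage to an arbitrary system uses random translations and Rokhlin
towers, as in the principles of Sawyer \cite{Saw} and Conze \cite{Con}. We
give the details because we have to keep track of the heights.

\begin{proof}[Proof of Theorem \ref{mainth}]
Put $\theta_{0}=\beta/(2\beta+2)$ and fix $i\in\N$. Take $F$, $G$, $\lambda$,
$\tau$ from Theorem \ref{perth}, with $\kappa\geq i$ to be chosen below.
Consider $\lceil i/\dens(G)\rceil$ independent uniform translations modulo
$\tau$. The expected density of the set missed by all of the translates of $G$
is at most $e^{-i}$. Fix translations for which this bound holds, and let $G'$
and $F'$ be the unions of the translates of $G$ and of $F$. Then
\eqref{level} holds for $F'$ and $G'$, and by \eqref{gain}
$$\dens(G')\geq1-e^{-i},\qquad
\dens(F')\leq\frac{2i\,\dens(F)}{\dens(G)}
\leq\frac{2i\lambda}{c(\log(1/\lambda))^{\theta_{0}}}.$$

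By the Rokhlin lemma for aperiodic $\Z^{2}$-actions \cite{KW}, for every
$n_{0}$ there is an $E\in\Sigma$ such that the sets $T^{u}S^{v}E$,
$0\leq u,v<n_{0}$, are disjoint and their union has measure as close to $1$ as
we wish. Let $n_{0}$ be a large multiple of $\tau$, and let $F_{i}$ be the
union of those of these sets for which $(u,v)\in F'$. Then
$\mu(F_{i})\leq\dens(F')$. If $0\leq u,v<n_{0}-\tau M(\tau)$ and $N\leq\tau$,
then on $T^{u}S^{v}E$ the average $A_{M(N),N}\chi_{F_{i}}$ equals
$A_{M(N),N}\chi_{F'}(u,v)$. So with $f_{i}=(i/\lambda)\chi_{F_{i}}$ we can
arrange that
\begin{equation}\label{big}
\mu\big\{\sup_{N\geq2^{i}}A_{M(N),N}f_{i}>i\big\}\geq1-2e^{-i}.
\end{equation}
Moreover,
$$\int f_{i}\,\varphi(f_{i})\,d\mu\leq
\frac{2i^{2}\varphi(i/\lambda)}{c(\log(1/\lambda))^{\theta_{0}}}.$$
For fixed $i$ the right hand side tends to $0$ as $\kappa\to\oo$. We choose
$\kappa$ so that it is at most $2^{-i}$. Then also $\mu(F_{i})\leq2^{-i}$.

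Put $f=\sup_{i}f_{i}$. Almost every point lies in only finitely many $F_{i}$,
so $\int f\varphi(f)\,d\mu\leq\sum_{i}\int f_{i}\varphi(f_{i})\,d\mu\leq1$.
By \eqref{big} and the Borel--Cantelli lemma,
$\limsup_{N}A_{M(N),N}f=\oo$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{convth}]
We may suppose $f\geq0$. If $2^{k-1}<N\leq2^{k}$, $k\ge1$, then
$k/3\leq\lceil\log N\rceil\leq k$. Hence $A_{M(N),N}\leq6A_{k,2^{k}}$ on
nonnegative functions.

Put $H_{j}=2^{2^{j}}$ and $f_{j}=f\chi_{\{H_{j-1}<f\leq H_{j}\}}$.
Calder\'on's transference argument \cite{Cal} applies an inequality on
$\Z^{2}$ to finite pieces of orbits, and so preserves the bound
$f_j\leq H_j$. By Lemma \ref{maxlemma} it gives, for large $j$,
$$\mu\big\{\sup_{k}A_{k,2^{k}}f_{j}>j^{-2}\big\}\leq
Cj^{2}4^{j}\int f_{j}\,d\mu .$$
The right hand side is summable in $j$, because $f\in L(\log L)^{\theta}$ and
$\theta>2$. By the Borel--Cantelli lemma, for almost every $x$ and all
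sufficiently large $J$
$$\sup_{N\ge2}A_{M(N),N}\big(f\chi_{\{f>H_{J}\}}\big)(x)
\leq6\sum_{j>J}j^{-2}.$$
For each $J$ the averages of the bounded function $f\chi_{\{f\leq H_{J}\}}$
converge almost everywhere, by \cite[Theorem 1.7]{HKL}. It follows that
$A_{M(N),N}f(x)$ is a Cauchy sequence for almost every $x$.
\end{proof}

\end{document}
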